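\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\std}{\mathrm{std}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\begin{document}

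\title[The Type I bound for non-collapsed K\"ahler surfaces]{A short proof of the Type I bound for non-collapsed Ricci flows on compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon, Hallgren, and Ma proved that a K\"ahler-Ricci flow on a compact surface whose volume stays bounded away from zero up to a finite singular time satisfies a Type I curvature bound. We give a short proof that requires no classification of solitons, ALE spaces, or fillings of space forms. If the bound failed, a non-trivial orbifold shrinking soliton would appear below the Type I scale. McDuff's theorem on symplectic spheres of square one shows that this soliton is smooth, and an integration by parts shows that it is Euclidean.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(g_t)_{t\in[0,T)}$ be a maximal solution of the Ricci flow
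\[
\partial_t g_t=-2\Ric_{g_t}
\]
on a compact complex surface $M$, with $g_0$ K\"ahler and $T<\infty$. (The factor $2$ is often omitted in K\"ahler geometry. This rescales time and changes none of the hypotheses or conclusions of our main result.) The singularity at time $T$ is of \emph{Type I} if $(T-t)|{\Rm_{g_t}}|$ is bounded on $M\times[0,T)$, and it is \emph{non-collapsed} if the volume of $(M,g_t)$ has a positive lower bound. The Type I condition is what allows one to extract smooth shrinking solitons as blowup limits \cite{Nab,EMT}.

A non-collapsed singularity contracts disjoint $(-1)$-curves \cite{SW}. Cifarelli, Conlon, and Deruelle \cite{CCD} showed that if it is of Type I, then its model is the soliton of Feldman, Ilmanen, and Knopf \cite{FIK}. Conlon, Hallgren, and Ma \cite{CHM} then proved that it is always of Type I. The collapsed case has since been settled by Cifarelli, Conlon, Hallgren, and Zhang \cite{CCHZ} and by Xu and Zhang \cite{XZ}. In all dimensions, Jian and Song \cite{JS} have obtained the Type I bound for the scalar curvature.

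The proofs in \cite{CHM,CCHZ,XZ} all begin by determining the tangent flow at the singular time, which is a priori an orbifold. In \cite{CHM} one shows in turn that this orbifold has finitely many singular points, bounded curvature, a conical end, a single compact curve, and only Wahl singularities, and finally that it is smooth. These steps draw on the classifications of ALE spaces, of three-dimensional $\kappa$-solutions, and of symplectic fillings of space forms.

\subsection{Main result}
We prove the main theorem of \cite{CHM} without studying the tangent flow at the singular time.

\begin{mtheorem}\label{main}
Suppose that a K\"ahler-Ricci flow $(g_t)_{t\in[0,T)}$ on a compact K\"ahler surface $M$ first becomes singular at $T<\infty$, and that $\liminf_{t\to T^-}\vol_{g_t}(M)>0$. Then there is a constant $C$ with
\[
|{\Rm_{g_t}}|_{g_t}\leq\frac{C}{T-t}\qquad\text{on $M\times[0,T)$.}
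\]
\end{mtheorem}

No symmetry or projectivity is assumed. As in \cite{CHM}, the identification of the singularity model then follows from \cite[Theorem B]{CCD}.

\subsection{Outline of proof}
Section 2 states the results that we quote. The two substantial ones are Bamler's compactness theory, on which \cite{CHM,CCHZ,XZ} also rest, and a theorem of McDuff from 1990. We use no result of \cite{CHM,CCHZ,XZ,JS}.

Sections 3 and 4 each prove one statement that does not involve the flow. Proposition \ref{noshell} says that no spherical shell in $\C^2/\Gamma$, $\Gamma\neq\{1\}$, embeds symplectically in a ball blown up at most once, whatever the K\"ahler form. Proposition \ref{exact} says that a complete shrinking K\"ahler-Ricci soliton with exact K\"ahler form is Euclidean.

In Section 5, we suppose that Theorem \ref{main} fails. Monotonicity of entropy then gives an orbifold shrinking soliton $X$ of negative entropy as a limit at scales $r_i\ll\sqrt{T-t_i}$. By the Schwarz lemma, the regions converging to $X$ lie in a ball blown up at most once, so $X$ is smooth by Proposition \ref{noshell}. At scale $r_i$ the area of the exceptional curve tends to infinity, which forces the K\"ahler form of $X$ to be exact. Proposition \ref{exact} now shows that the entropy of $X$ is zero, a contradiction.

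Several of these ideas have precedents. A soliton below the Type I scale is used in the last step of \cite{CCHZ} and of \cite{XZ}, after the tangent flows have been classified; the latter paper traces this device to \cite{BCCD}. Localizing by the Schwarz lemma, and viewing the region that degenerates to an orbifold point as a symplectic filling, both come from \cite{CHM}. In \cite[Section 3.2]{XZ}, that region is replaced by a minimal resolution in the almost complex category. The symplectic form of this surgery is essentially the rational blowup \cite{Kho}, which has been combined with the classification of rational symplectic surfaces to obstruct Lagrangian projective planes and pinwheels \cite{BLW,SS,Ada,AH}. Our proof of Proposition \ref{noshell} follows that strategy. The computation in Proposition \ref{exact} is an elementary case of the Duistermaat-Heckman formula, which was applied to non-compact shrinking solitons in \cite{CDS}. The saving here comes from the fact that Proposition \ref{noshell} is local and treats all groups $\Gamma$ at once, so that nothing needs to be known about the global geometry of $X$.

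\section{Preliminaries}

We write $R$ for scalar curvature, $\omega=g(J\cdot,\cdot)$ for the K\"ahler form of $(g,J)$, and $\omega_{\std}$ for the flat K\"ahler form on $\C^2$ and its quotients.

\subsection{Ricci flow convergence theory}
Let $(g_t)_{t\in[0,T)}$, $T<\infty$, be a Ricci flow on a closed four-manifold $M$. For $0<\tau\leq t<T$, write the conjugate heat kernel measure based at $(x,t)$, at time $t-\tau$, as $d\nu=(4\pi\tau)^{-2}e^{-f}dg_{t-\tau}$. The \emph{pointed Nash entropy} is $\cN_{x,t}(\tau):=\int_M f\,d\nu-2$.

\begin{prop}[{\cite{Per}, \cite[Proposition 5.2 \& Theorem 10.2]{Bam1}; see also \cite{HN}}]\label{entropy}
There are constants $Y_0,\varepsilon>0$ such that the following hold whenever $x\in M$ and $0<\tau\leq t<T$.
\begin{enumerate}
\item $\cN_{x,t}(\tau)$ is non-increasing in $\tau$ and lies in $[-Y_0,0]$.
\item If $\cN_{x,t}(\tau)\geq-\varepsilon$, then $|{\Rm}|(x,t)\leq\varepsilon^{-2}\tau^{-1}$.
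\end{enumerate}
\end{prop}

We need only one time slice of Bamler's limit flow.

\begin{theorem}[{\cite[Theorem 9.31]{Bam2}, \cite[Theorems 2.5, 2.10, 2.18 \& 2.46]{Bam3}}]\label{bamler}
Suppose that $x_i\in M$, $t_i\to T$, $r_i\to0$, and that for some $W\in\R$ we have $\cN_{x_i,t_i}(\tau r_i^2)\to W$ for every $\tau>0$. After passing to a subsequence, there is a complete connected Riemannian orbifold $(X,g)$ with isolated singularities, and a smooth function $f$ on its regular part $X_{\reg}$, with the following properties.
\begin{enumerate}
\item On $X_{\reg}$ we have
\[
\Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f-W,\qquad (4\pi)^{-2}\int_{X_{\reg}}e^{-f}dg=1.
\]
\item There are open sets $U_i$ exhausting $X_{\reg}$ and embeddings $\psi_i:U_i\to M$ such that $r_i^{-2}\psi_i^*g_{t_i-r_i^2}\to g$ in $C^\infty_{\mathrm{loc}}(X_{\reg})$.
\end{enumerate}
\end{theorem}

Here each singular point has a neighborhood that is the quotient of a smooth Riemannian ball by a non-trivial finite group $\Gamma\subset O(4)$ acting freely away from the center. In particular, $X_{\reg}$ is connected.

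\subsection{The contraction map}
The next statement combines the Nakai-Moishezon criterion for K\"ahler surfaces with the parabolic Schwarz lemma.

\begin{prop}[{\cite[Lemma 3.7.3 \& proof of Theorem 3.8.3]{SW}}]\label{contraction}
Under the hypotheses of Theorem \ref{main}, there is a map $\pi:M\to N$ exhibiting $M$ as the blowup of a compact K\"ahler surface $(N,g_N)$ at finitely many distinct points, such that:
\begin{enumerate}
\item $[\omega_t]=\pi^*[\omega_N]+4\pi(T-t)c_1(M)$. In particular, each exceptional curve has area $4\pi(T-t)$ at time $t$.
\item $\pi^*g_N\leq C_0\,g_t$ for all $t\in[0,T)$, with $C_0$ independent of $t$.
\end{enumerate}
\end{prop}

\subsection{Shrinking solitons}
The following facts are standard.

\begin{prop}\label{solitonfacts}
Let $(X,g)$ be a complete connected manifold of real dimension $2n$ with $\Ric+\nabla^2f=\frac12g$ and $R+|\nabla f|^2=f$.
\begin{enumerate}
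\item \textnormal{\cite{Che,PRS}} $R\geq0$. If $R$ vanishes at some point, then $(X,g,f)$ is the Gaussian soliton $(\R^{2n},g_{\mathrm{Euc}},\frac14|x|^2)$.
\item \textnormal{\cite{CZ}} The sets $\{f\leq s\}$ are compact, and their volume is $O(s^n)$ as $s\to\infty$.
\end{enumerate}
\end{prop}

\subsection{Symplectic and complex surfaces}
For a closed symplectic four-manifold $Y$, we regard the canonical class $K_Y=-c_1(Y)$ as a homology class by Poincar\'e duality.

\begin{theorem}[{\cite[Theorems 1.1, 1.4 \& Corollary 1.5]{McD}}]\label{mcduff}
Let $Y$ be a closed connected symplectic four-manifold containing an embedded symplectic sphere $L$ with $L\cdot L=1$. Then $Y$ is a symplectic blowup of $\PP^2$ at $k\geq0$ points, with $L$ corresponding to a line that avoids them. In particular, $H_2(Y;\Z)$ has an orthogonal basis $L,e_1,\dots,e_k$ in which each $e_j$ has square $-1$ and positive symplectic area, and $K_Y=-3L+\sum_je_j$.
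\end{theorem}

Let $\Gamma\subset U(2)$ be a finite group acting freely on $\C^2\setminus\{0\}$. If $\Gamma\neq\{1\}$, then the minimal resolution of $\C^2/\Gamma$ is a quasiprojective surface with exceptional curves $C_1,\dots,C_m$, $m\geq1$. These have negative definite intersection matrix, and minimality together with adjunction gives $K\cdot C_j\geq0$ for every $j$; see \cite[Chapter III]{BHPV}.

We will twice use the following standard gluing of K\"ahler forms, in which $\Gamma$ may be trivial.

\begin{lemma}\label{glue}
Let $0<a<b<\rho$, let $\alpha$ be a K\"ahler form on $\{0<|z|<\rho\}/\Gamma$, and let $\beta$ be either $\omega_{\std}$ or the Fubini-Study form $\ddb\log(1+|z|^2)$. Then for some $C>0$, there is a K\"ahler form on $(\C^2\setminus\{0\})/\Gamma$ equal to $\alpha$ on $\{|z|\leq a\}$ and to $C\beta$ on $\{|z|\geq b\}$.
\end{lemma}

\begin{proof}
The lift of $\alpha$ to the punctured ball extends over the origin as a closed positive current \cite{Har}. Hence $\alpha=\ddb\phi$ with $\phi$ smooth away from the origin, and by averaging we can take $\phi$ to be $\Gamma$-invariant. Also $\beta=\ddb h$, where $h$ is a strictly increasing function of $|z|$. We can therefore choose $C>0$ and $c\in\R$ with $Ch-c<\phi$ on $\{|z|=a\}$ and $Ch-c>\phi$ on $\{|z|=b\}$. A regularized maximum \cite[Lemma I.5.18]{Dem} of $\phi$ and $Ch-c$ on $\{a\leq|z|\leq b\}$ is smooth, invariant, and strictly plurisubharmonic. It agrees with $\phi$ near the inner boundary and with $Ch-c$ near the outer one.
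\end{proof}

\section{An obstruction to orbifold singularities}

By a \emph{$\Gamma$-shell} we mean a set $\{a\leq|z|\leq b\}/\Gamma$, $0<a<b$, with the symplectic form $\omega_{\std}$. As above, $\Gamma\subset U(2)$ is finite and acts freely on $\C^2\setminus\{0\}$.

\begin{prop}\label{noshell}
Let $\cV$ be the unit ball in $\C^2$ or its blowup at the origin, and let $\omega$ be any K\"ahler form on $\cV$. If a $\Gamma$-shell embeds symplectically in $(\cV,\omega)$, then $\Gamma=\{1\}$.
\end{prop}

\begin{proof}
Suppose that $\Gamma\neq\{1\}$, and identify the shell $A=\{a\leq|z|\leq b\}/\Gamma$ with its image. All homology groups in this proof have real coefficients.

\smallskip
\noindent\emph{Step 1: Surgery.}
We have $\cV\subset F$, where $F$ is $\PP^2$ or its blowup at the origin. Since $A$ is compact, Lemma \ref{glue} gives a K\"ahler form on $F$ that agrees with $\omega$ near $A$. Let $L\subset F\setminus\cV$ be the line at infinity and let $E$ be the class of the exceptional curve, with $E=0$ if $F=\PP^2$. Then $L$ and $E$ span $H_2(F)$, and $K_F=-3L+E$.

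Fix $c\in(a,b)$. Because $F$ is simply connected, the hypersurface $\Sigma=\{|z|=c\}/\Gamma\subset A$ divides it into two compact connected pieces $F_-$ and $F_+$. We label them so that $F_+$ contains $\{c\leq|z|\leq b\}/\Gamma$.

By Lemma \ref{glue} and a rescaling, the minimal resolution of $\C^2/\Gamma$ has a K\"ahler form equal to $\omega_{\std}$ on $\{|z|\geq a\}$. Let $Q$ be the part of the resolution lying over $\{|z|\leq c\}$. Using $A$ as a common collar, we obtain a closed connected symplectic manifold
\[
(Y,\omega_Y):=F_+\cup_\Sigma Q.
\]
Since $H_1(\Sigma)=H_2(\Sigma)=0$, the Mayer-Vietoris sequence gives splittings
\begin{equation}\label{split}
H_2(F)=H_2(F_+)\oplus H_2(F_-),\qquad H_2(Y)=H_2(F_+)\oplus H_2(Q).
\end{equation}
They are orthogonal for the intersection form, which is thus non-degenerate on each summand. The space $H_2(Q)$ is non-zero and negative definite, with basis $C_1,\dots,C_m$.

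The line $L$ is disjoint from $\Sigma$, and we claim that it lies in $F_+$. Otherwise $H_2(F_+)$ would be contained in $L^\perp=\R E$. Then $H_2(Y)$ would be negative definite by \eqref{split}, contradicting $\int_Y\omega_Y^2>0$.

\smallskip
\noindent\emph{Step 2: The canonical class of $Y$.}
Let $D$ be the orthogonal projection of $E$ to $H_2(F_+)$. As $H_2(F_+)$ is either $\R L$ or all of $H_2(F)$, we have $D=0$ or $D=E$. In both cases,
\begin{equation}\label{Dsquare}
D\cdot L=0,\qquad D\cdot D\geq-1.
\end{equation}
The symplectic forms of $F$ and $Y$ coincide on $F_+$, so $K_F$ and $K_Y$ have the same pairing with every class in $H_2(F_+)$. It follows that
\begin{equation}\label{canonical}
K_Y=-3L+D-\Delta\qquad\text{for some }\Delta\in H_2(Q).
\end{equation}
Here $\Delta\cdot C_j=-K_Y\cdot C_j\leq0$ for all $j$. Write $\Delta=\Delta_+-\Delta_-$, where $\Delta_\pm$ are non-negative combinations of the $C_j$ with no curve in common. Then
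\[
0\geq\Delta\cdot\Delta_-=\Delta_+\cdot\Delta_--\Delta_-\cdot\Delta_-\geq-\Delta_-\cdot\Delta_-,
\]
so $\Delta_-=0$ by negative definiteness. Each $C_j$ has positive area, and therefore
\begin{equation}\label{positive}
\omega_Y(\Delta)\geq0.
\end{equation}

\smallskip
\noindent\emph{Step 3: Comparison with McDuff's basis.}
Apply Theorem \ref{mcduff} to the symplectic sphere $L\subset Y$, obtaining classes $e_1,\dots,e_k$. By \eqref{Dsquare}, we can write $D=\sum_jd_je_j$ with $\sum_jd_j^2\leq1$. In particular, $d_j\leq1$ for all $j$. Comparing \eqref{canonical} with $K_Y=-3L+\sum_je_j$ gives $\Delta=\sum_j(d_j-1)e_j$, and so \eqref{positive} reads
\[
\sum_{j=1}^k(d_j-1)\,\omega_Y(e_j)\geq0.
\]
Since every $\omega_Y(e_j)$ is positive, every $d_j$ equals $1$. Hence $k\leq1$, and $H_2(Y)$ is spanned by $L$ and $D$. Both classes lie in $H_2(F_+)$, so \eqref{split} gives $H_2(Q)=0$. This is a contradiction.
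\end{proof}

\begin{remark}
The proposition fails if two blowups are allowed. Blowing up a point of the exceptional curve creates a $(-2)$-curve, and every neighborhood of that curve contains a $\{\pm1\}$-shell. It is thus essential that the points in Proposition \ref{contraction} are distinct.
\end{remark}

\section{Rigidity of exact solitons}

\begin{prop}\label{exact}
Let $(X,g,J)$ be a complete connected K\"ahler manifold of complex dimension $n$ with $\Ric+\nabla^2f=\frac12g$ and $R+|\nabla f|^2=f$. If the K\"ahler form $\omega$ is exact, then $(X,g,f)$ is the Gaussian soliton.
\end{prop}

\begin{proof}
By Proposition \ref{solitonfacts}(ii), $f$ attains its minimum at some point $p$. The soliton equation shows that $\nabla^2f$ is $J$-invariant, so $V:=J\nabla f$ is a Killing field, and $\iota_V\omega=-df$. The flow of $V$ consists of isometries that fix $p$ and preserve $\omega$. Its closure in the isometry group is therefore a compact group preserving $\omega$. Averaging a primitive of $\omega$ over this group, we obtain a one-form $\lambda$ with $d\lambda=\omega$ and $\mathcal{L}_V\lambda=0$. Cartan's formula gives $d(\lambda(V))=df$. Since $V$ vanishes at $p$, it follows that $\lambda(V)=f-f(p)$.

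Define a vector field $Z$ by $\iota_Z\omega=\lambda$. Then $\mathcal{L}_Z\omega=\omega$, so that
\[
\dv Z=n,\qquad Z(f)=\omega(Z,V)=\lambda(V)=f-f(p).
\]
On the other hand, $\Delta f=n-R$ and $|\nabla f|^2=f-R$. The difference $\xi:=Z-\nabla f$ therefore satisfies
\[
\dv\xi=R,\qquad \xi(f)=R-f(p),\qquad \dv(e^{-f}\xi)=f(p)e^{-f}.
\]
Let $s$ be a regular value of $f$. The vector field $(e^{-f}-e^{-s})\xi$ vanishes on the boundary of the compact domain $\{f\leq s\}$. By the divergence theorem and the inequality $R\leq f$,
\[
f(p)\int_{\{f\leq s\}}e^{-f}dg=e^{-s}\int_{\{f\leq s\}}R\,dg\leq se^{-s}\vol_g(\{f\leq s\}).
\]
The right-hand side tends to zero as $s\to\infty$ by Proposition \ref{solitonfacts}(ii). Hence $R(p)\leq f(p)\leq0$, and Proposition \ref{solitonfacts}(i) completes the proof.
\end{proof}

\section{Limits below the Type I scale}

Throughout this section, $(M,(g_t)_{t\in[0,T)})$ satisfies the hypotheses of Theorem \ref{main}, and we assume that the conclusion is false. We first choose the scale at which to blow up.

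\begin{lemma}\label{scale}
There are $x_i\in M$, $t_i\to T$, $r_i>0$, and $W<0$ such that
\[
\frac{T-t_i}{r_i^2}\to\infty\qquad\text{and}\qquad\cN_{x_i,t_i}(\tau r_i^2)\to W\quad\text{for every $\tau>0$.}
\]
\end{lemma}

\begin{proof}
Choose $(x_i,t_i)$ with $\tau_i|{\Rm}|(x_i,t_i)\to\infty$, where $\tau_i:=T-t_i$. Necessarily $t_i\to T$. Write $\cN_i:=\cN_{x_i,t_i}$. For each integer $k\geq1$, Proposition \ref{entropy} shows that $-Y_0\leq\cN_i(\tau_i/k)<-\varepsilon$ once $i$ is large. After passing to a diagonal subsequence, $\cN_i(\tau_i/k)$ converges for each $k$ to some $W_k\in[-Y_0,-\varepsilon]$. The sequence $(W_k)$ is non-decreasing, so it has a limit $W\leq-\varepsilon$. Passing to a further subsequence, we can arrange that
\[
|\cN_i(\tau_i/i)-W_i|+|\cN_i(\tau_i/i^3)-W_{i^3}|\leq1/i.
\]
Set $r_i^2:=\tau_i/i^2$. For fixed $\tau>0$ and large $i$, the number $\tau r_i^2$ lies between $\tau_i/i^3$ and $\tau_i/i$. Monotonicity of $\cN_i$ then gives $\cN_i(\tau r_i^2)\to W$.
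\end{proof}

Let $(X,g,f)$ and $\psi_i$ be given by Theorem \ref{bamler} for this sequence, and put $s_i:=t_i-r_i^2$. The pullback by $\psi_i$ of the complex structure of $M$ is orthogonal and parallel for $r_i^{-2}\psi_i^*g_{s_i}$. These pullbacks are therefore bounded in every $C^k$ on compact sets, and a subsequence converges smoothly to an orthogonal parallel complex structure $J$ on $X_{\reg}$. Thus $(X_{\reg},g,J)$ is K\"ahler, and its K\"ahler form $\omega$ satisfies
\begin{equation}\label{conv}
\widehat\omega_i:=r_i^{-2}\psi_i^*\omega_{s_i}\to\omega\qquad\text{in $C^\infty_{\mathrm{loc}}(X_{\reg})$.}
\end{equation}

Next we locate the images of the $\psi_i$. Fix $p_0\in X_{\reg}$ and pass to a subsequence so that $\pi(\psi_i(p_0))$ converges to a point $q\in N$. Choose a coordinate ball $B$ centered at $q$ that contains no blown-up point except possibly $q$, and set $\cV:=\pi^{-1}(B)$. Then $\cV$ is biholomorphic to the unit ball or to its blowup at the origin.

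\begin{lemma}\label{local}
If $\Omega\subset X_{\reg}$ is compact, then $\psi_i(\Omega)\subset\cV$ for all large $i$.
\end{lemma}

\begin{proof}
Since $X_{\reg}$ is connected, the points of $\Omega$ can be joined to $p_0$ by paths of uniformly bounded length inside a fixed compact subset of $X_{\reg}$. The images of these paths under $\psi_i$ have $g_{s_i}$-length $O(r_i)$. By Proposition \ref{contraction}(ii), their projections to $N$ have $g_N$-length $O(r_i)$. Hence $\pi\circ\psi_i\to q$ uniformly on $\Omega$.
\end{proof}

We can now apply the results of Sections 3 and 4.

\begin{prop}\label{smooth}
$X$ has no singular points.
\end{prop}

\begin{proof}
Suppose that $X$ has a singular point, with group $\Gamma\neq\{1\}$. Take normal coordinates at the center of a uniformizing ball. On the punctured ball, the lift of $J$ is bounded and parallel, so its first derivatives are bounded and it extends continuously over the center. The equation $\nabla J=0$ then shows inductively that the extension is smooth. Consequently $\omega$ lifts to a smooth invariant symplectic form on the whole ball, and after an orthogonal change of coordinates we have $\Gamma\subset U(2)$. By the equivariant Darboux theorem, $(X_{\reg},\omega)$ contains a $\Gamma$-shell $A$.

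Since $H^2(A;\R)=0$, it follows from \eqref{conv} that $\widehat\omega_i=\omega+d\gamma_i$ on $A$, for one-forms $\gamma_i$ tending to zero in $C^\infty(A)$. We now use Moser's argument. For large $i$, the forms $\omega+\theta\,d\gamma_i$, $\theta\in[0,1]$, are symplectic, and the vector fields $v_{i,\theta}$ defined by
\[
\iota_{v_{i,\theta}}(\omega+\theta\,d\gamma_i)=-\gamma_i
\]
tend to zero uniformly. Fix a smaller $\Gamma$-shell $A'$ in the interior of $A$. For large $i$, the flow of $v_{i,\theta}$ is defined on $A'$ up to $\theta=1$, where it gives an embedding $\phi_i:A'\to A$ with $\phi_i^*\widehat\omega_i=\omega$. By Lemma \ref{local}, $\psi_i\circ\phi_i$ is then a symplectic embedding of $A'$ into $(\cV,r_i^{-2}\omega_{s_i})$. This contradicts Proposition \ref{noshell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{smooth}, $X=X_{\reg}$ is a complete K\"ahler manifold. We claim that $\omega$ is exact. Let $\sigma$ be a smooth integral $2$-cycle in $X$. For large $i$, Lemma \ref{local} shows that $\psi_i(\sigma)$ is a cycle in $\cV$. The group $H_2(\cV;\Z)$ is either zero or generated by an exceptional curve of $\pi$, so Proposition \ref{contraction}(i) gives
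\[
\int_\sigma\widehat\omega_i\in\frac{4\pi(T-s_i)}{r_i^2}\,\Z.
\]
The left-hand side converges to $\int_\sigma\omega$ by \eqref{conv}, whereas $(T-s_i)/r_i^2\to\infty$ by Lemma \ref{scale}. The integrals must therefore vanish for large $i$, and so $\int_\sigma\omega=0$. The claim follows from de Rham's theorem.

Proposition \ref{exact}, applied with the potential $f-W$, now shows that $(X,g)$ is $\R^4$ and that $f=\frac14|x|^2+W$. The normalization in Theorem \ref{bamler}(i) becomes
\[
1=(4\pi)^{-2}\int_{\R^4}e^{-\frac14|x|^2-W}dx=e^{-W}.
\]
Hence $W=0$, whereas $W<0$ by Lemma \ref{scale}. This contradiction proves the theorem.
\end{proof}

\end{document}
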